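\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{theorem}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Imo}{\operatorname{Im}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\cd}{\mathcal{D}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\cq}{\mathcal{Q}}
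\newcommand{\cw}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\bi}{\bar{\imath}}
\newcommand{\ob}{\overset{\bullet}{\otimes}}
\newcommand{\simto}{\overset{\sim}{\longrightarrow}}

\begin{document}

\title{A Short Proof of the Induction Theorem in Non-commutative
Equivariant Cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kumar's induction theorem in non-commutative
equivariant cohomology, for all quadratic pairs of Lie groups and all
manifolds. The only homotopy constructed is the straight line joining the
two evident connections on the tensor square of the commutative Weil
algebra. The theorems of Huang-Pand\v{z}i\'c and Kostant on Dirac
cohomology follow by taking the manifold to be a point.
\end{abstract}

\section*{Introduction}

Let $G$ be a real Lie group, possibly disconnected, and let $R$ be a closed
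subgroup. Write $\fg$ and $\fr$ for their complexified Lie algebras.
Suppose that $\fg$ carries a $G$-invariant symmetric bilinear form which is
nondegenerate on both $\fg$ and $\fr$, and put $\fp:=\fr^\perp$. To a
smooth $R$-manifold $M$, Kumar [Ku] attached the differential algebra
\[
\Ind_{G/R}(\Om(M)):=(\cw(\fg)\otimes\Om(M))_R,
\]
where $\cw(\fg)=U(\fg)\otimes\Cl(\fg)$ is the non-commutative Weil algebra
of Alekseev-Meinrenken and the subscript denotes $R$-basic elements. His
main result [Ku, Theorems 2.2 and 2.5] has two parts. First, this algebra
is isomorphic to the non-commutative Cartan model of the $G$-manifold
$M_G:=G\times^RM$. Second, a certain cochain map $\Phi_M$ from it to the
non-commutative Cartan model of $M$, though not multiplicative in general,
induces an algebra isomorphism in cohomology. Together they give
\[
\ch_G(M_G)\simeq H\bigl(\Ind_{G/R}(\Om(M))\bigr)\simeq\ch_R(M).
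\]
We prove both parts, for the same maps and under the same hypotheses (cf.\
Theorems \ref{psi} and \ref{main}).

The first part comes from restricting forms to the fiber $M\subset M_G$,
which is visibly compatible with products and differentials. The second
rests on the following observation. Let $W$ be a commutative Weil algebra.
The maps $w\mapsto w\otimes1$ and $w\mapsto1\otimes w$ from $W$ to
$W\otimes W$ come from two connections on a commutative algebra, so the
classical Chern-Weil argument provides a homotopy $h$ between them. Now let
$f_0,f_1:W\to A$ be homomorphisms of differential spaces preserving $1$,
where $A$ is an algebra with product $\mu$, commutative or not. Then
\begin{equation}
H:=\mu\circ(f_0\otimes f_1)\circ h\qquad\text{satisfies}\qquad
dH+Hd=f_1-f_0. \tag{$*$}
\end{equation}
As a differential space, each of $\cw(\fg)$ and $\cw(\fg)\otimes\cw(\fg)$
is a Weil algebra. Applied to the former, $(*)$ shows that $\Phi_M$ is
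bijective in cohomology; applied to the latter, it shows that $\Phi_M$ is
multiplicative in cohomology.

The proof in [Ku] depends on two outside theorems: the multiplicativity of
the quantization map in cohomology [AM$_1$, Theorem 7.1], and the
commutative induction theorem of Duflo-Vergne [DV, Th\'eor\`eme 24].
Neither is used here, and both statements, in the form needed in [Ku], fall
out of $(*)$ (cf.\ Remark \ref{byproduct}). Beyond the definitions of the
two Weil algebras, our proof of the induction theorem takes only the
Poincar\'e-Birkhoff-Witt theorem for granted.

The closest earlier work is [AM$_2$], where Alekseev-Meinrenken treat the
case of a point by homotopy methods. The fact that $f_0$ and $f_1$ are
homotopic is a case of their rigidity theorem [AM$_2$, \S3.2]. The idea of
deriving multiplicativity from rigidity is also theirs, as is the
construction of a quantization map by symmetrization. They prove rigidity
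by deforming the contractions of $W$ and inverting an element in a
convolution algebra of maps $W\to A$. (We refer to the arXiv version;
Yamasaki [Y] reports a gap in the preprint's proof and a repair obtained
with Hashimoto.) Another known route to multiplicativity compares $W$ with
its analogue built on a tensor algebra; see [M$_2$], [Kr]. Formula $(*)$
makes these auxiliary structures unnecessary. It is this formula, and the
resulting proof for an arbitrary manifold, that we offer as new. The formal
pattern behind it is familiar from the comparison of universal bundles
through their product (cf.\ [GS]) and from idempotent objects in monoidal
categories [BD].

Finally we take $M$ to be a point and recover the description
\[
H\bigl((U(\fg)\otimes\Cl(\fp))^R,\ad\cd^\fp\bigr)\simeq U(\fr)^R,
\]
where $\cd^\fp$ is Kostant's cubic Dirac operator, together with the
resulting homomorphism $U(\fg)^G\to U(\fr)^R$ (cf.\ Theorems \ref{vogan}
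and \ref{center}). These results go back to a conjecture of Vogan. They are
due to Huang-Pand\v{z}i\'c [HP] for $R$ maximal compact in a reductive
group, to Kostant [Ko] for reductive pairs, and to [Ku] and [AM$_2$] for
quadratic pairs. To express the last homomorphism through the Duflo map we
quote, as [Ku] does, that the quantization map of [AM$_1$] extends the
Duflo map. This fact is used nowhere else.

\section{Review of the Weil algebras after Cartan and
Alekseev-Meinrenken}

All spaces are complex and $\mathbb{Z}/(2)$-graded, and all algebras are
associative with $1$. Tensor products are algebraic. The sign rule applies
to brackets, to derivations and to tensor products of algebras and of maps.

A {\em $G$-differential space} is a space $E$ with a smooth, even action of
$G$ and odd operators $d$ and $i_a$ (linear in $a\in\fg$) such that
\[
d^2=0,\quad [i_a,i_b]=0,\quad [d,i_a]=L_a,\quad gdg^{-1}=d,\quad
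gi_ag^{-1}=i_{g\cdot a},
\]
where $L_a$ is the derivative of the action. The {\em basic} subcomplex
$E_G$ consists of the invariant elements killed by all $i_a$. A {\em
$G$-differential algebra} is an algebra with such a structure, in which $G$
acts by automorphisms and $d,i_a$ by derivations. The de Rham complex of a
$G$-manifold is an example; the relation $[d,i_a]=L_a$ requires $i_a$ to be
contraction with the vector field $\frac{d}{dt}\big|_{0}\exp(-ta)\cdot m$.

A {\em homomorphism} of $G$-differential spaces is an even linear map
commuting with $G$, $d$ and the $i_a$. A {\em unital map} between
$G$-differential algebras is such a homomorphism sending $1$ to $1$; {\em
it need not be multiplicative}. Two homomorphisms $f_0,f_1$ are {\em
homotopic} if $f_1-f_0=dh+hd$ for an odd $G$-equivariant map $h$
anticommuting with the $i_a$. This relation is preserved by composing or
tensoring with a homomorphism. Since $h$ preserves basic elements,
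homotopic maps agree on basic cohomology.

We write $\bi_a$ for the usual contraction of an exterior algebra and
$\varepsilon$ for its augmentation. Let $\{a_k\}$ be a basis of $\fg$, with
dual basis $\{a_k^*\}$ of $\fg^*$.

\begin{definition}\label{weil}
The {\em Weil algebra} $W(\fg)=S(\fg^*)\otimes\wedge(\fg^*)$ of [C] is the
free super-commutative algebra on the odd generators
$e_\lambda=1\otimes\lambda$ and their differentials $de_\lambda$
($\lambda\in\fg^*$). It is a $G$-differential algebra for the coadjoint
action, with
\[
i_ae_\lambda=\lambda(a),\qquad i_a\,de_\lambda=L_ae_\lambda .
\]
Its horizontal part $\bigcap_a\Ker i_a$ is $S(\fg^*)$.

Let $C$ be a super-commutative $G$-differential algebra. A {\em connection}
on $C$ is an equivariant linear map $\vartheta:\fg^*\to C^{\rm odd}$ with
$i_a\vartheta(\lambda)=\lambda(a)$. It determines the algebra homomorphism
\[
W(\fg)\to C,\qquad e_\lambda\mapsto\vartheta(\lambda),\quad
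de_\lambda\mapsto d\vartheta(\lambda),
\]
which commutes with $G$, $d$ and the $i_a$ because it does so on
generators.
\end{definition}

\begin{definition}\label{ncweil}
Use the invariant form $\langle\,,\rangle$ to identify $\fg^*$ with $\fg$,
and let $\{b_k\}$ be the basis of $\fg$ dual to $\{a_k\}$. The {\em
non-commutative Weil algebra} of [AM$_1$] is
$\cw(\fg)=U(\fg)\otimes\Cl(\fg)$. For $a\in\fg$, let $u_a$ be the
corresponding even generator of $U(\fg)$ and $c_a$ the odd generator of
$\Cl(\fg)$, so that $[c_a,c_b]=\langle a,b\rangle$. Skew-symmetrization
identifies the vector spaces $\wedge(\fg)$ and $\Cl(\fg)$, and turns
$\bi_a$ into $\ad c_a$. Define $\gamma_\fg\in\wedge^3(\fg)$ by
$\bi_c\bi_b\bi_a\gamma_\fg=\langle a,[b,c]\rangle$, and put
\[
\cd_\fg:=\sum_ku_{a_k}c_{b_k}-\gamma_\fg .
\]
With the adjoint action, $i_a=\ad c_a$ and $d=\ad\cd_\fg$, the algebra
$\cw(\fg)$ is a $G$-differential algebra. We note that
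\begin{equation}\label{dc}
dc_a=i_a\cd_\fg=u_a-\bi_a\gamma_\fg,\qquad L_a=\ad(dc_a).
\end{equation}
For a $G$-differential algebra $B$, one sets
$\ch_G(B):=H((\cw(\fg)\otimes B)_G)$; for a manifold,
$\ch_G(M):=\ch_G(\Om(M))$. The algebra $\cw(\fg)_G$ is $Z(G):=U(\fg)^G$. It
is central in $\cw(\fg)$, so its differential is zero.
\end{definition}

The next lemma is the familiar device of Mathai-Quillen [MQ] and Kalkman
[Ka].

\begin{lemma}\label{hor}
Let $N$ be a space with anticommuting odd operators $i_a$, linear in
$a\in\fg$. On $\wedge(\fg^*)\otimes N$, put $T:=\sum_ka_k^*\,i_{a_k}$,
where $a_k^*$ acts by exterior multiplication. For either sign,
\[
\varepsilon\otimes I:\ \bigcap_a\Ker(\bi_a\mp i_a)\longrightarrow N
\]
is bijective, with inverse $n\mapsto e^{\pm T}(1\otimes n)$.
\end{lemma}

\begin{proof}
The operator $T$ is even and nilpotent, with $[\bi_a,T]=i_a$ and
$[i_a,T]=0$. Hence $(\bi_a\mp i_a)e^{\pm T}=e^{\pm T}\bi_a$. The joint
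kernel of the $\bi_a$ is $1\otimes N$, and $(\varepsilon\otimes I)T=0$.
\end{proof}

\begin{definition}\label{cartan}
By the lemma, the augmentations of the exterior factors give bijections
\[
\theta:(W(\fg)\otimes B)_G\simto(S(\fg^*)\otimes B)^G,\qquad
\Theta:(\cw(\fg)\otimes B)_G\simto(U(\fg)\otimes B)^G .
\]
The targets, with the differentials and products carried over by these
bijections, are the {\em Cartan models}. The second is written
$(U(\fg)\ob B)^G$. We shall not need explicit formulas for its differential
or product.
\end{definition}

\begin{definition}\label{quant}
By a {\em quantization map} we mean any bijective unital map of
$G$-differential algebras $\cq_\fg:W(\fg)\to\cw(\fg)$. It induces the
isomorphism $\hat\cq_G:=\Theta\circ(\cq_\fg\otimes I)\circ\theta^{-1}$
between the two Cartan complexes.
\end{definition}

Kumar defines $\Phi_M$ with the particular quantization map of [AM$_1$].
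Our argument applies to every quantization map, and the following
construction from [AM$_2$] shows directly that one exists.

\begin{lemma}\label{exists}
There is a quantization map $W(\fg)\to\cw(\fg)$.
\end{lemma}

\begin{proof}
Let $V\subset W(\fg)$ be the span of the $e_a$ and $de_a$
($a\in\fg\simeq\fg^*$). The assignment $1\mapsto1$, $e_a\mapsto c_a$,
$de_a\mapsto dc_a$ is a homomorphism of $G$-differential spaces
$\phi:\bc\oplus V\to\cw(\fg)$. For homogeneous $v_j\in V$, set
\[
\cq_\fg(v_1\cdots v_n):=\frac1{n!}\sum_{\sigma\in S_n}
\pm\,\phi(v_{\sigma(1)})\cdots\phi(v_{\sigma(n)}),
\]
with signs given by the sign rule. This formula remains valid when some
$v_j$ equals $1$. Since $G$ acts by automorphisms and $d,i_a$ by
derivations, $\cq_\fg$ commutes with all of them.

Filter $\cw(\fg)$ by giving $c_a$ degree $1$ and $u_a$ degree $2$, and
grade $W(\fg)$ by giving $e_a$ degree $1$ and $de_a$ degree $2$. By the
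Poincar\'e-Birkhoff-Witt theorem,
$\operatorname{gr}\cw(\fg)=S(\fg)\otimes\wedge(\fg)$. By \eqref{dc}, this
is the free super-commutative algebra on the symbols of the $c_{a_k}$ and
$dc_{a_k}$. Thus $\operatorname{gr}\cq_\fg$ is bijective, and so is
$\cq_\fg$.
\end{proof}

\section{The induction theorem in non-commutative equivariant cohomology}

Let $(G,R)$ be as in the Introduction, and fix quantization maps $\cq_\fg$
and $\cq_\fr$. We regard $G$-differential spaces as $R$-differential spaces
by restriction.

\begin{definition}\label{ind}
For an $R$-differential algebra $B$, put
$\Ind_{G/R}(B):=(\cw(\fg)\otimes B)_R$, a differential subalgebra of the
tensor product.

Let $M$ be an $R$-manifold. The group $G\times R$ acts on $G\times M$ by
$(g,k)\cdot(x,m)=(gxk^{-1},km)$, and $M_G$ is the quotient by $R$. Thus
$\Om(M_G)=\Om(G\times M)_R$. Taking the values of a form at the points of
$1\times M$ gives a map
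\[
\ev:\Om(G\times M)\to\wedge(\fg^*)\otimes\Om(M),
\]
and $(\varepsilon\otimes I)\circ\ev$ is the pull-back $j^*$ under
$j:m\mapsto(1,m)$. Using $\wedge(\fg^*)\simeq\wedge(\fg)\simeq\Cl(\fg)$,
define
\[
\psi_M:=I\otimes\ev:\ (U(\fg)\ob\Om(M_G))^G\to\cw(\fg)\otimes\Om(M).
\]
\end{definition}

The following is a form of Frobenius reciprocity; compare [KV] and the
proofs of [Ku, Theorem 2.2 and Lemma 2.6].

\begin{lemma}\label{frob}
Let $E$ be a $G$-differential space which is a union of finite dimensional
$G$-modules. Then $\rho_E:=I\otimes j^*$ is an isomorphism of complexes
\[
(E\otimes\Om(M_G))_G\simto(E\otimes\Om(M))_R .
\]
\end{lemma}

\begin{proof}
Consider first $G$-basic elements of $E\otimes\Om(G\times M)$. An invariant
element is determined by its values along $1\times M$, and these can be
prescribed at will and extended by translation. So $I\otimes\ev$ identifies
the invariants with $E\otimes\wedge(\fg^*)\otimes\Om(M)$. An invariant
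element is killed by all $i_a$ as soon as this holds along $1\times M$,
where the vector field of $a$ is $(-a,0)$. The basic elements therefore
correspond to $\bigcap_a\Ker(\bi_a-i_a^E)$. By Lemma \ref{hor},
\[
\rho:=I\otimes j^*:\ (E\otimes\Om(G\times M))_G\to E\otimes\Om(M)
\]
is bijective, and
\begin{equation}\label{evrho}
(I\otimes\ev)(\beta)=e^{T}\rho(\beta),\qquad
T=\sum_ka_k^*\,i^E_{a_k}.
\end{equation}

Let $G\times R$ act on $E$ through $G$. The action and contractions of
$1\times R$ preserve the $G$-basic elements, and on them agree with the
action and contractions of the diagonal subgroup $\{(k,k):k\in R\}$. The
map $j$ is equivariant for the diagonal subgroup. Hence $\rho$ carries the
action and contractions of $1\times R$ to those of $R$ on $E\otimes\Om(M)$,
and so identifies the $R$-basic subspaces. Being a pull-back, it commutes
with $d$.
\end{proof}

\begin{theorem}\label{psi}
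The map $\psi_M$ is an isomorphism of differential graded algebras
\[
(U(\fg)\ob\Om(M_G))^G\simto\Ind_{G/R}(\Om(M)),
\]
functorial in $M$. In particular,
$\ch_G(M_G)\simeq H(\Ind_{G/R}(\Om(M)))$ as graded algebras.
\end{theorem}

\begin{proof}
Take $E=\cw(\fg)=U(\fg)\otimes\wedge(\fg)$ in \eqref{evrho}. Then $T$ is
the even derivation of the exterior algebra
$\wedge(\fg)\otimes\wedge(\fg^*)$ which kills $\fg^*$ and sends $x\in\fg$
to $x^\flat:=\langle x,\cdot\rangle$. So $e^T$ substitutes $x+x^\flat$ for
$x$. If we then apply the augmentation of $\wedge(\fg)$, the result is to
substitute $x^\flat$ for $x$, which is just the identification
$\wedge(\fg)\simeq\wedge(\fg^*)$. Applying this augmentation to both sides
of \eqref{evrho} therefore gives
\begin{equation}\label{psirho}
\psi_M\circ\Theta=\rho_{\cw(\fg)} .
\end{equation}
The right side is bijective by Lemma \ref{frob}, and it is a homomorphism
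of differential algebras, natural in $M$, because $j^*$ is. The same is
true of $\Theta$ by Definition \ref{cartan}.
\end{proof}

\begin{definition}\label{Phi}
Let $\alpha_M:(S(\fg^*)\otimes\Om(M_G))^G\to(S(\fr^*)\otimes\Om(M))^R$ be
given by $P\otimes\eta\mapsto P_{|\fr}\otimes j^*\eta$. Following [Ku,
Definition 2.4], put
\[
\Phi_M:=\hat\cq_R\circ\alpha_M\circ\hat\cq_G^{-1}\circ\psi_M^{-1}:\
\Ind_{G/R}(\Om(M))\to(U(\fr)\ob\Om(M))^R .
\]
Let $\res:W(\fg)\to W(\fr)$ be restriction from $\fg$ to $\fr$ on both
tensor factors. It is a homomorphism of $R$-differential algebras, so
\[
\pi:=\cq_\fr\circ\res\circ\cq_\fg^{-1}:\ \cw(\fg)\to\cw(\fr)
\]
is a unital map.
\end{definition}

We come to the main point. Say that an $R$-differential algebra $X$ is {\em
of Weil type} if there is a bijective unital map $W(\fk)\to X$, where $\fk$
is the complexified Lie algebra of some Lie group $K\supset R$. Both
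$\cw(\fg)$ and $\cw(\fr)$ are of Weil type. If $X$ is of Weil type, so is
$X\otimes X$: embed $R$ diagonally in $K\times K$ and use
$W(\fk)\otimes W(\fk)=W(\fk\oplus\fk)$.

\begin{lemma}\label{rigid}
Let $X$ and $A$ be $R$-differential algebras, with $X$ of Weil type. Then
any two unital maps $f_0,f_1:X\to A$ are homotopic.
\end{lemma}

\begin{proof}
The statement does not involve the product of $X$, so we may take
$X=W:=W(\fk)$. Let $\bc[t,dt]$ be the algebra of polynomial forms on the
line, with trivial $K$-action and zero contractions. The connection
\[
\vartheta(\lambda):=(1-t)\otimes e_\lambda\otimes1+t\otimes1\otimes e_\lambda
\]
on the super-commutative algebra $\bc[t,dt]\otimes W\otimes W$ determines a
homomorphism $\kappa$ from $W$ to this algebra (Definition \ref{weil}). Its
restrictions to $t=0$ and $t=1$ are $w\mapsto w\otimes1$ and
$w\mapsto1\otimes w$. Put
\[
h:=\Bigl(\int_0^1\otimes\, I\Bigr)\circ\kappa:\ W\to W\otimes W .
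\]
Since $\int_0^1$ is an odd functional, $h$ is odd, equivariant and
anticommutes with the contractions. Since $\int_0^1dp=p(1)-p(0)$, we have
\[
(dh+hd)(w)=1\otimes w-w\otimes1 .
\]
The map $\mu\circ(f_0\otimes f_1):W\otimes W\to A$, where $\mu$ is the
product of $A$, is a homomorphism of $R$-differential spaces. Composing it
with $h$ gives the required homotopy $H$:
\[
(dH+Hd)(w)=f_0(1)f_1(w)-f_0(w)f_1(1)=f_1(w)-f_0(w).\qedhere
\]
\end{proof}

\begin{corollary}\label{mult}
Let $f:X\to Y$ be a unital map of $R$-differential algebras, with $X$ of
Weil type, and let $B$ be any $R$-differential algebra. Then $f\otimes I$
induces an algebra homomorphism
\[
H((X\otimes B)_R)\to H((Y\otimes B)_R),
\]
which does not depend on $f$. It is bijective if $Y$ is of Weil type and
there is some unital map $f':Y\to X$.
\end{corollary}

\begin{proof}
By Lemma \ref{rigid}, all choices of $f$ are homotopic. Under the last
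hypothesis, the same lemma makes $f'f$ and $ff'$ homotopic to the identity
maps. This gives independence and bijectivity.

The lemma also gives a homotopy $H$ between the unital maps $f\circ\mu_X$
and $\mu_Y\circ(f\otimes f)$ from $X\otimes X$ to $Y$. Let $\tau$
interchange the middle factors of $X\otimes B\otimes X\otimes B$. Then
$(H\otimes\mu_B)\circ\tau$ is a homotopy between the maps
\[
x\otimes y\mapsto(f\otimes I)(xy)\quad\text{and}\quad
x\otimes y\mapsto(f\otimes I)(x)\cdot(f\otimes I)(y)
\qquad(x,y\in X\otimes B).
\]
If $x$ and $y$ are basic cocycles, so is $x\otimes y$, and its two images
have the same class.
\end{proof}

\begin{theorem}\label{main}
For every $R$-manifold $M$, the map $\Phi_M$ is a cochain map, functorial
in $M$, and induces an isomorphism of graded algebras
\[
[\Phi_M]:H\bigl(\Ind_{G/R}(\Om(M))\bigr)\simto\ch_R(M),
\]
independent of the quantization maps. Consequently there is a functorial
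algebra isomorphism $\ch_G(M_G)\simeq\ch_R(M)$; for $M$ a point it reads
$\ch_G(G/R)\simeq U(\fr)^R$.
\end{theorem}

\begin{proof}
By \eqref{psirho} and the definitions, on $(W(\fg)\otimes\Om(M_G))_G$ we
have
\begin{align*}
\psi_M\circ\hat\cq_G\circ\theta
 &=\rho_{\cw(\fg)}\circ(\cq_\fg\otimes I)
  =(\cq_\fg\otimes I)\circ\rho_{W(\fg)},\\
\hat\cq_R\circ\alpha_M\circ\theta
 &=\hat\cq_R\circ\theta\circ(\res\otimes I)\circ\rho_{W(\fg)}
  =\Theta\circ(\cq_\fr\res\otimes I)\circ\rho_{W(\fg)} .
\end{align*}
Composing the second line with the inverse of the first gives
\begin{equation}\label{Phipi}
\Phi_M=\Theta\circ(\pi\otimes I).
\end{equation}
Hence $\Phi_M$ is a functorial cochain map.

The orthogonal projection $q:\fg\to\fr$ is $R$-equivariant. So
$\lambda\mapsto e_{\lambda\circ q}$ ($\lambda\in\fr^*$) is a connection on
the $R$-differential algebra $W(\fg)$, and gives a unital map
$s:W(\fr)\to W(\fg)$. Now apply Corollary \ref{mult} with $f=\pi$,
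$f'=\cq_\fg\circ s\circ\cq_\fr^{-1}$ and $B=\Om(M)$. The last sentence of
the theorem follows from Theorem \ref{psi}.
\end{proof}

\begin{remark}\label{byproduct}
(1) The same proof shows that $\pi\otimes I$ induces an algebra isomorphism
$H(\Ind_{G/R}(B))\simeq\ch_R(B)$ for every $R$-differential algebra $B$.

(2) Corollary \ref{mult} with $R=G$ and $f=\cq_\fg$ gives [AM$_1$, Theorem
7.1]. With $f=\res$ and $f'=s$, together with Lemma \ref{frob}, it shows
that $\alpha_M$ is an isomorphism in cohomology. This is the statement that
[Ku] takes from [DV].
\end{remark}

\section{Application to the cubic Dirac operator and the theorems of
Huang-Pand\v{z}i\'c and Kostant}

In this section $M$ is a point. The joint kernel of the $\bi_a$
($a\in\fr$) in $\wedge(\fg)$ is $\wedge(\fp)$, so
\[
\Ind_{G/R}(\bc)=\cw(\fg)_R=(U(\fg)\otimes\Cl(\fp))^R .
\]
By \eqref{Phipi}, $\Phi_M$ is the restriction of $\pi$ to this algebra,
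with values in $\cw(\fr)_R=Z(R):=U(\fr)^R$.

\begin{definition}\label{dirac}
Choose dual bases $\{r_m\},\{s_m\}$ of $\fr$ and $\{p_\ell\},\{q_\ell\}$ of
$\fp$. Since $[\fr,\fr]\perp\fp$, we can write
\[
\gamma_\fg=\gamma_\fr+\gamma'+\gamma_\fp,\qquad
\gamma'\in\fr\wedge(\wedge^2\fp),\quad\gamma_\fp\in\wedge^3(\fp).
\]
Kostant's {\em cubic Dirac operator} is
$\cd^\fp:=\sum_\ell u_{p_\ell}c_{q_\ell}-\gamma_\fp$.

For $a\in\fr$, put $\alpha(a):=-\bi_a\gamma'\in\wedge^2(\fp)$. Then
$[\alpha(a),c_y]=c_{[a,y]}$ for $y\in\fp$. So $\alpha$ is the adjoint
action on $\fp$ followed by the standard Lie algebra embedding
$\mathfrak{so}(\fp)\to\Cl(\fp)$. Hence $u_a\mapsto u_a+\alpha(a)$ defines
an algebra homomorphism $\xi:U(\fr)\to U(\fg)\otimes\Cl(\fp)^{\rm even}$.
Its image commutes with $\Cl(\fr)$, so $\xi$ and the inclusion
$\Cl(\fr)\subset\Cl(\fg)$ combine to an $R$-equivariant algebra
homomorphism
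\[
\cf:\cw(\fr)\to\cw(\fg).
\]
\end{definition}

The following known facts (cf.\ [Ku, \S3], [AM$_2$, \S6]) connect \S2 with
$\cd^\fp$.

\begin{lemma}\label{F}
The map $\cf$ is a homomorphism of $R$-differential algebras, and the
differential of $\cw(\fg)_R$ is $\ad\cd^\fp$.
\end{lemma}

\begin{proof}
For $a\in\fr$, we have $\cf(c_a)=c_a$ and, by \eqref{dc},
\[
\cf(dc_a)=u_a+\alpha(a)-\bi_a\gamma_\fr=u_a-\bi_a\gamma_\fg=d\,\cf(c_a).
\]
The elements $c_a$ and $dc_a$ generate $\cw(\fr)$, so $\cf$ commutes with
$d$. It commutes with $i_a=\ad c_a$ because it is multiplicative.

Next, $\gamma'=\sum_mc_{s_m}\bi_{r_m}\gamma'=-\sum_m\alpha(r_m)c_{s_m}$,
which gives $\cd_\fg=\cf(\cd_\fr)+\cd^\fp$. An $R$-basic element is killed
by $\ad c_a$ and by $\ad(dc_a)=L_a$ for $a\in\fr$. It therefore
super-commutes with the whole image of $\cf$, and in particular with
$\cf(\cd_\fr)$.
\end{proof}

\begin{theorem}\label{vogan}
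We have $\pi\circ\xi=I$ on $Z(R)$, and $\xi$ induces an algebra isomorphism
$Z(R)\simto H\bigl((U(\fg)\otimes\Cl(\fp))^R,\ad\cd^\fp\bigr)$. Thus, in
$(U(\fg)\otimes\Cl(\fp))^R$,
\[
\Ker(\ad\cd^\fp)=\xi(Z(R))\oplus\Imo(\ad\cd^\fp).
\]
\end{theorem}

\begin{proof}
By Lemma \ref{rigid}, $\pi\circ\cf$ is homotopic to the identity of
$\cw(\fr)$. The differential vanishes on $\cw(\fr)_R=Z(R)$, so the two maps
are equal there. Hence $\xi=\cf_{|Z(R)}$ induces the inverse of the
isomorphism of Theorem \ref{main}.
\end{proof}

Elements of $Z(G)$ are $R$-basic cocycles. By Theorem \ref{main}, the
restriction $\eta_R:Z(G)\to Z(R)$ of $\pi$ is thus an algebra homomorphism,
independent of the quantization maps. To identify it, we quote the
following result of [AM$_1$] (see [M$_1$] and [AM$_2$, Theorem C] for
general quadratic $\fg$): {\em there is a quantization map whose
restriction to $S(\fg^*)\simeq S(\fg)$ is the Duflo map
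$D_\fg:S(\fg)\to U(\fg)$.}

\begin{theorem}\label{center}
For each $z\in Z(G)$ there is an odd element
$a_z\in(U(\fg)\otimes\Cl(\fp))^R$ with
\[
z\otimes1-\xi(\eta_R(z))=\cd^\fp a_z+a_z\cd^\fp .
\]
Moreover, $\eta_R$ is the unique map for which the diagram
\[
\begin{CD}
S(\fg)^G @>{\beta}>> S(\fr)^R\\
@V{D_\fg}VV @VV{D_\fr}V\\
Z(G) @>{\eta_R}>> Z(R)
\end{CD}
\]
commutes, where $\beta$ is induced by the orthogonal projection
$\fg\to\fr$.
\end{theorem}

\begin{proof}
The element $z\otimes1-\xi(\eta_R(z))$ is an even cocycle, and $\pi$ kills
it by Theorem \ref{vogan}. By Theorem \ref{main} it is the coboundary of an
odd element.

Now choose $\cq_\fg$ and $\cq_\fr$ extending the Duflo maps. They restrict
to bijections of the basic subspaces, which are the vertical arrows of the
diagram. On $W(\fg)_G=S(\fg)^G$ the map $\res$ is $\beta$. So the diagram
is the restriction of the identity $\pi\circ\cq_\fg=\cq_\fr\circ\res$.
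\end{proof}

\begin{thebibliography}{AM$_2$}

\bibitem[AM$_1$]{AM1} A. Alekseev and E. Meinrenken, The non-commutative
Weil algebra, {\em Invent. Math.} 139 (2000), 135--172.

\bibitem[AM$_2$]{AM2} A. Alekseev and E. Meinrenken, Lie theory and the
Chern-Weil homomorphism, {\em Ann. Sci. \'Ecole Norm. Sup.} (4) 38 (2005),
303--338. Numbering as in arXiv:math/0308135.

\bibitem[BD]{BD} M. Boyarchenko and V. Drinfeld, Character sheaves on
unipotent groups in positive characteristic: foundations, arXiv:0810.0794.

\bibitem[C]{C} H. Cartan, Notions d'alg\`ebre diff\'erentielle; application
aux groupes de Lie et aux vari\'et\'es o\`u op\`ere un groupe de Lie, in
{\em Colloque de topologie (espaces fibr\'es)}, Bruxelles, 1950, 15--27.

\bibitem[DV]{DV} M. Duflo and M. Vergne, Cohomologie \'equivariante et
descente, {\em Ast\'erisque} 215 (1993), 5--108.

\bibitem[GS]{GS} V. Guillemin and S. Sternberg, {\em Supersymmetry and
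Equivariant de Rham Theory}, Springer, 1999.

\bibitem[HP]{HP} J.-S. Huang and P. Pand\v{z}i\'c, Dirac cohomology,
unitary representations and a proof of a conjecture of Vogan, {\em J. Amer.
Math. Soc.} 15 (2002), 185--202.

\bibitem[Ka]{Ka} J. Kalkman, BRST model for equivariant cohomology and
representatives for the equivariant Thom class, {\em Comm. Math. Phys.} 153
(1993), 447--463.

\bibitem[Ko]{Ko} B. Kostant, Dirac cohomology for the cubic Dirac operator,
in {\em Studies in Memory of Issai Schur}, Progr. Math. 210, Birkh\"auser,
2003, 69--93.

\bibitem[Kr]{Kr} A. Kricker, Non-commutative Chern-Weil theory and the
combinatorics of wheeling, arXiv:math/0612653.

\bibitem[Ku]{Ku} S. Kumar, Induction functor in non-commutative equivariant
cohomology and Dirac cohomology, arXiv:math/0305304.

\bibitem[KV]{KV} S. Kumar and M. Vergne, Equivariant cohomology with
generalized coefficients, {\em Ast\'erisque} 215 (1993), 109--204.

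\bibitem[MQ]{MQ} V. Mathai and D. Quillen, Superconnections, Thom classes,
and equivariant differential forms, {\em Topology} 25 (1986), 85--110.

\bibitem[M$_1$]{M1} E. Meinrenken, Clifford algebras and the Duflo
isomorphism, arXiv:math/0304328.

\bibitem[M$_2$]{M2} E. Meinrenken, {\em Clifford Algebras and Lie Theory},
Springer, 2013.

\bibitem[Y]{Y} K. Yamasaki, On the generalized Chern-Weil homomorphism (in
Japanese), {\em RIMS K\^oky\^uroku} 1393.

\end{thebibliography}

\end{document}
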